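\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Popular differences and Lagarias' theorem]{Popular differences and Lagarias' theorem in non-commutative groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lagarias proved that a relatively dense subset of Euclidean space with uniformly discrete difference set is a Meyer set. Machado extended this to amenable groups, using a Pl\"unnecke-type inequality along F\o lner sequences, and to higher-rank simple algebraic groups, using superrigidity and property (T).

We deduce both extensions from a single half-page counting argument: if a set has small doubling for a finitely additive invariant measure, then its popular differences already form an approximate subgroup. The bounds in the amenable case improve. The higher-rank theorem turns out to hold, with explicit bounds, in every unimodular second countable locally compact group.
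\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $G$ is a unimodular second countable locally compact group and $\mu$ is a Haar measure on $G$. Following \cite{BH, Hr}, we call $\Lambda\subset G$ an \emph{approximate lattice} when it has the three properties below, for some $l\geq 1$:
\begin{itemize}
\item it is \emph{uniformly discrete}: $e$ is isolated in $\Lambda^{-1}\Lambda$;
\item it has \emph{finite co-volume}: $\Lambda B=G$ for a Borel set $B$ with $\mu(B)<\infty$;
\item it is an \emph{$l$-approximate subgroup}: it is symmetric, it contains $e$, and at most $l$ left translates of $\Lambda$ cover $\Lambda^2$.
\end{itemize}

In $\mathbb{R}^n$ such sets go back to Meyer \cite{Me}. Lagarias \cite{La} discovered that the algebraic condition follows from a geometric one: if $X\subset\mathbb{R}^n$ is relatively dense and $X-X$ is uniformly discrete, then finitely many translates of $X$ cover $X-X$. Lev and Olevskii \cite{LO} found a short proof, and Konieczny \cite{Ko} connected the result with the Freiman--Ruzsa theorem. These arguments use the geometry of $\mathbb{R}^n$. Machado \cite{M1} obtained three non-commutative versions, and our purpose is to give one elementary proof of all three. In the statements, $V$ is a Borel neighbourhood of the identity.

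\begin{theorem}\label{thm:amenable}
Suppose that $G$ is amenable. Let $X\subset G$ satisfy:
\begin{enumerate}
\item $(X^{-1}X)^2\cap V^{-1}V=\{e\}$;
\item $\mathcal{F}X=G$ for a Borel set $\mathcal{F}$ of finite measure.
\end{enumerate}
Then $X\subset\Lambda F$ for an approximate lattice $\Lambda\subset XX^{-1}$ and a finite set $F$. With $K=\mu(\mathcal{F})/\mu(V)$, one can arrange that $|F|<2K$ and that $\Lambda$ is an $8K^4$-approximate subgroup of internal dimension $O(\log K)$.
\end{theorem}

This is \cite[Theorem 1.1]{M1}, where $O(K^3)$ and $O(K^{12})$ appear in place of $2K$ and $8K^4$. Internal dimension is defined in \S\ref{ss:dim}.

The next two theorems express finite co-volume through the \emph{invariant hull} $\Omega_X$, the closure of $\{gX:g\in G\}$ in the Chabauty space of closed subsets of $G$. A Borel probability measure $\nu$ on $\Omega_X$ is \emph{proper} if $\nu(\{\emptyset\})=0$. When $\nu$ is proper and $G$-invariant, its intensity $\mu_\nu(B):=\int|Y\cap B|\,d\nu(Y)$ is a Haar measure (\S\ref{ss:hull}).

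\begin{theorem}\label{thm:hull}
Suppose that $G$ is amenable. Let $X\subset G$ satisfy:
\begin{enumerate}
\item $(X^{-1}X)^2\cap V^{-1}V=\{e\}$;
\item $\Omega_X$ carries a proper invariant probability measure $\nu$.
\end{enumerate}
Then $\nu$-almost every $Y$ satisfies $Y\subset\Lambda F$ for an approximate lattice $\Lambda\subset YY^{-1}$ and a finite set $F$. The bounds of Theorem \ref{thm:amenable} hold with $K=1/\mu_\nu(V)$ for a set of $Y$ of positive measure, and for almost every $Y$ if $\nu$ is ergodic.
\end{theorem}

This is \cite[Theorem 1.2]{M1}, again with better bounds. Ergodicity is not mentioned in the statement there, but it is assumed in the proof \cite[Proposition 4.6]{M1}. Without it the almost sure bounds are false, as Remark \ref{rem:ergodic} shows.

\begin{theorem}\label{thm:general}
Let $X\subset G$ satisfy:
\begin{enumerate}
\item $X^{-1}X$ and $XX^{-1}$ are uniformly discrete;
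\item $\Omega_X$ carries a proper invariant probability measure $\nu$.
\end{enumerate}
Then $X\subset F\Lambda$ for an approximate lattice $\Lambda\subset X^{-1}X$ and a finite set $F$. If $(XX^{-1})^2\cap V^{-1}V=\{e\}$ and $K=1/\mu_\nu(V)$, one can arrange that $|F|<2K$ and that $\Lambda$ is an $8K^4$-approximate subgroup.
\end{theorem}

In \cite[Theorem 1.3]{M1} this is proved when $G$ is the group of points of a simple algebraic group of rank at least $2$ over a local field of characteristic $0$, with $\Lambda\subset(X^{-1}X)^2$ and without bounds. Such groups are unimodular, so Theorem \ref{thm:general} contains that result. It also gives a bound of the kind requested in \cite[Question 2]{M1}, with discreteness measured on $XX^{-1}$ instead of $X^{-1}X$. We do not address \cite[Question 1]{M1}, where only $X^{-1}X$ is assumed uniformly discrete.

\subsection{Proof strategy}
Given a right-invariant finitely additive measure $d$, consider the set of \emph{popular differences}
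\[ S=\{g\in G: d(X\cap Xg)\geq d(X)/2K\}. \]
This set comes from Tao's work on small doubling \cite[Proposition 4.5]{Ta}, and Machado uses a variant of it in the amenable case. The usual route is to bound the size of the powers $S^n$, to bound the size of $S$ from below, and to conclude by Ruzsa's covering lemma that a power of $S$ is an approximate subgroup; see \cite{Ta} and \cite[\S2]{TT}. For infinite sets, \cite{M1} carries this out along nested F\o lner sets. For simple groups, where there are none, it turns to cocycle superrigidity and property (T).

We never measure $S$ or its powers. Call $E$ \emph{separated} if $a^{-1}b\notin S$ for all distinct $a,b\in E$. By inclusion--exclusion, separated subsets of $X$ are small; this step is familiar from Sanders \cite{Sa} and Massicot--Wagner \cite{MW}, and appears in \cite{M1}. Our main observation is that two applications of the pigeonhole principle translate a fixed proportion of any finite subset of $S^2$ into $X$. Hence separated subsets of $S^2$ are small too, and $S$ itself is an approximate subgroup. This can be read as a one-sided form of Tao's count of representations.

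The argument, given in Section \ref{s:count}, evaluates $d$ only on Boolean combinations of right translates of $X$. It remains to construct such a $d$, which we do from F\o lner averages in Section \ref{s:amenable} and from $\nu$ in Section \ref{s:general}. As in \cite{M1}, the clause on internal dimension comes afterwards from the known structure theory of approximate lattices (\S\ref{ss:dim}). That theory is used for nothing else.

\section{Background material}

\subsection{Uniform discreteness}\label{ss:ud}
A uniformly discrete set $X$ is closed and countable, and $\sup_h|X\cap hC|<\infty$ for every compact $C$. Suppose that $X$ is non-empty and
\begin{equation}\label{eq:V}
(XX^{-1})^2\cap V^{-1}V=\{e\}.
\end{equation}
Then $|XX^{-1}\cap hV|\leq1$ for all $h\in G$. Moreover $X$ is uniformly discrete, because $xX^{-1}Xx^{-1}\subset(XX^{-1})^2$ for $x\in X$.

\subsection{The invariant hull}\label{ss:hull}
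The Chabauty space is compact and metrizable, and $G$ acts on it continuously by left translation. We have $X_n\to Y$ if and only if every point of $Y$ is a limit of points $x_n\in X_n$ and every accumulation point of such a sequence lies in $Y$; see \cite{BH}. The following fact is standard.

\begin{lemma}\label{lem:pointwise}
Let $X^{-1}X$ be uniformly discrete and let $Y\in\Omega_X$ be non-empty. Then $Y^{-1}Y\subset X^{-1}X$, and there are $h_n\in G$ such that $\mathbf{1}_{h_nX}\to\mathbf{1}_Y$ pointwise.
\end{lemma}

\begin{proof}
Let $g_nX\to Y$ and $y\in Y$. Choose $x_n\in X$ with $g_nx_n\to y$, and put $h_n=yx_n^{-1}$. Since $h_ng_n^{-1}\to e$, we have $h_nX\to Y$. All the sets $h_nX$ lie in the closed discrete set $yX^{-1}X$. So $Y$ lies in it too, and the convergence is pointwise.
\end{proof}

For such $X$, and $\nu$ proper and invariant, the measure $\mu_\nu$ is non-zero and left-invariant, and it is finite on compact sets by the lemma. It is therefore a Haar measure, as observed in \cite{BH}. It is denoted $\mathcal{P}_X^*\nu$ in \cite{M1}.

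\subsection{Internal dimension}\label{ss:dim}
Let $H$ be a locally compact group and let $\Gamma<G\times H$ be a lattice that projects injectively to $G$ and densely to $H$. View $\Gamma$ as a subgroup of $G$, and let $\tau:\Gamma\to H$ be the second projection. A \emph{model set} is the preimage under $\tau$ of a symmetric relatively compact neighbourhood of $e$. By the Gleason--Yamabe theorem, some open subgroup $H_0<H$ has a quotient $\pi:H_0\to L$, with compact kernel, which is a connected Lie group without non-trivial compact normal subgroups. If $\Lambda$ is \emph{commensurable} with the model set, meaning that each is covered by finitely many left translates of the other, then $\dim L$ is the \emph{internal dimension} of $\Lambda$. It does not depend on the choices \cite[Proposition 3.6]{M2}.

The next bound is due to Machado \cite{M2}, up to the constant, and is quoted in \cite{M1}. For completeness we derive it from stated theorems.

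\begin{proposition}\label{prop:dim}
If $G$ is amenable, an approximate lattice $\Lambda\subset G$ that is an $l$-approximate subgroup has internal dimension at most $\frac92\log_2l$.
\end{proposition}

\begin{proof}
We use three results.
\begin{itemize}
\item[(a)] $\Lambda$ is contained in and commensurable with a model set \cite[Theorem 1.7]{M2}.
\item[(b)] There are an approximate subgroup $\Lambda'\subset\Lambda^4$ commensurable with $\Lambda$ and a normal subgroup $N\subset\Lambda'$ of $\langle\Lambda'\rangle$ such that $\langle\Lambda'\rangle/N$ is soluble \cite[Theorem 1.8 and the comments following it]{M2}.
\item[(c)] In a connected soluble Lie group whose maximal compact subgroups have codimension $n$, a compact symmetric set $W$ of positive left Haar measure $\lambda(W)$ satisfies $\lambda(W^2)\geq2^n\lambda(W)$ \cite[Theorem 1.1]{JTZ}.
\end{itemize}
Take $H,\tau,H_0,\pi,L$ from (a). By commensurability, the compact sets $Q=\overline{\tau(\Lambda)}$ and $\overline{\tau(\Lambda')}$ have non-empty interior. So $H_1=\overline{\tau(\langle\Lambda'\rangle)}$ is open, and by (b) it is soluble modulo the compact normal subgroup $\overline{\tau(N)}$. The map $\pi$ sends $H_1\cap H_0$ onto $L$ and therefore kills $\overline{\tau(N)}\cap H_0$. Thus $L$ is soluble.

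At most $l^3$ translates of $Q$ cover $Q^4$, and each of them meets $H_0$ in a subset of a translate of $Q^2\cap H_0$. So $W=\pi(Q^2\cap H_0)$ is a compact $l^3$-approximate subgroup with non-empty interior, and (c) gives $2^n\leq l^3$. A maximal compact subgroup $T<L$ is a torus. The kernel of its action on the $n$-dimensional space $\mathrm{Lie}(L)/\mathrm{Lie}(T)$ is compact and central in $L$, hence trivial. So $\dim T\leq n/2$ and $\dim L\leq3n/2$.
\end{proof}

\section{Counting popular differences and consequences}\label{s:count}

\subsection{Popular differences form an approximate subgroup}
This subsection uses only the group structure of $G$. Let $\mathcal{R}_X$ be the ring of sets generated by the right translates of $X$ under finite unions, intersections and differences. Let $d:\mathcal{R}_X\to[0,\infty)$ be finitely additive. We use the pigeonhole principle in the following form: if $A_1,\dots,A_n\subset A$ belong to $\mathcal{R}_X$, with $d(A_i)\geq\alpha>0$ and $d(A)\leq\beta$, then some point lies in $A_i$ for at least $n\alpha/\beta$ indices $i$. To see this, split $A$ into the atoms of the $A_i$.

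\begin{proposition}\label{prop:count}
Suppose that $d$ is right-invariant, that $d(X)>0$, and that
\[ d(XA^{-1})\leq K\,d(X)\quad\text{for every finite }A\subset X. \]
Put $S=\{g: d(X\cap Xg)\geq d(X)/2K\}$, and call $E\subset G$ \emph{separated} if $a^{-1}b\notin S$ for all distinct $a,b\in E$. Then:
\begin{enumerate}
\item $|X\cap hE|<2K$ for every separated $E$ and every $h\in G$;
\item $X\subset FS$ for some $F\subset X$ with $|F|<2K$;
\item $S$ is an $8K^4$-approximate subgroup contained in $X^{-1}X$.
\end{enumerate}
\end{proposition}

\begin{proof}
Rescale so that $d(X)=1$. Taking $A$ to be a singleton shows that $K\geq1$. The set $S$ is symmetric, contains $e$ and lies in $X^{-1}X$. By invariance,
\[ a^{-1}b\in S\iff d(Xa^{-1}\cap Xb^{-1})\geq 1/2K. \]
If $E$ is a maximal separated subset of a set $P$, then $P\subset ES$; this is Ruzsa's covering argument.

\smallskip
\emph{Separated subsets of $X$.} Suppose that $E\subset X$ is separated and has $n=\lceil2K\rceil$ elements. As $n-1<2K$, inclusion--exclusion gives
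\[ K\geq d(XE^{-1})\geq n-\binom n2\frac1{2K}>\frac n2\geq K, \]
which is absurd. So separated subsets of $X$ have fewer than $2K$ elements. This proves (2). It also proves (1), because subsets and left translates of separated sets are separated.

\smallskip
\emph{Separated subsets of $S^2$.} Let $E\subset S^2$ be finite, non-empty and separated. Write each $g\in E$ as $g=s_gt_g$ with $s_g,t_g\in S$. The sets $X\cap Xs_g^{-1}$ have measure at least $1/2K$ and lie in $X$. By pigeonhole there are $x\in X$ and $E'\subset E$ such that
\[ |E'|\geq|E|/2K\qquad\text{and}\qquad A:=\{xs_g:g\in E'\}\subset X. \]
The sets
\[ (X\cap Xt_g^{-1})(xs_g)^{-1},\qquad g\in E', \]
have measure at least $1/2K$ and lie in $XA^{-1}$, which has measure at most $K$. By pigeonhole again, some $p$ belongs to them for at least $|E'|/2K^2$ values of $g$. For each such $g$ we have $pxg=pxs_gt_g\in X$. Hence, by (1),
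\[ \frac{|E|}{4K^3}\leq|X\cap pxE|<2K. \]
So separated subsets of $S^2$ have fewer than $8K^4$ elements, and a maximal one gives (3).
\end{proof}

\begin{remark}\label{rem:small}
If $K<3/2$, then $S$ is a subgroup, by a classical argument of Freiman. Indeed, with $d(X)=1$, every $g\in X^{-1}X$ satisfies $d(X\cap Xg)\geq2-K>1/2$, so $S=X^{-1}X$. For $g,h\in S$ the sets $Xg^{-1}$ and $Xh$ must then meet, which means that $hg\in X^{-1}X$.
\end{remark}

\subsection{A criterion for approximate lattices}
One inequality suffices to tie $d$ to the topology of $G$.

\begin{definition}
A \emph{density} on $\mathcal{R}_X$ is a right-invariant finitely additive map $d:\mathcal{R}_X\to[0,\infty)$ such that, for all $A\in\mathcal{R}_X$ and all Borel sets $B$,
\begin{equation}\label{eq:density}
d(A)\,\mu(B)\leq\sup_{h\in G}|A\cap hB|.
\end{equation}
\end{definition}

By exhaustion, it is enough to check \eqref{eq:density} when $\mu(B)<\infty$.

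\begin{proposition}\label{prop:criterion}
Let $X$ satisfy \eqref{eq:V}, let $d$ be a density on $\mathcal{R}_X$ with $d(X)>0$, and let $K\geq 1/(d(X)\mu(V))$. Then there is an approximate lattice $\Lambda\subset X^{-1}X$ which is an $8K^4$-approximate subgroup and satisfies $X\subset F\Lambda$ with $|F|<2K$. If $G$ is amenable, $\Lambda$ has internal dimension $O(\log K)$.
\end{proposition}

\begin{proof}
Let $A\subset X$ be finite. Then $XA^{-1}\subset XX^{-1}$ meets each $hV$ at most once, so \eqref{eq:density} gives $d(XA^{-1})\leq1/\mu(V)\leq Kd(X)$. Thus Proposition \ref{prop:count} applies. We take $\Lambda=S$ and check the two topological conditions.

\smallskip
\emph{Uniform discreteness.} Let $C$ be compact and let $E\subset\Lambda\cap C$ be finite. Pigeonhole applied to the sets $X\cap Xs^{-1}$, $s\in E$, gives an $x$ with
\[ |E|\leq2K|X\cap xE|\leq2K\sup_h|X\cap hC|<\infty. \]
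So $\Lambda$ has finite intersection with every compact set. The same holds for $\Lambda^{-1}\Lambda=\Lambda^2$, which is covered by finitely many translates of $\Lambda$. In particular $e$ is isolated in $\Lambda^{-1}\Lambda$.

\smallskip
\emph{Finite co-volume.} We use a greedy construction from \cite{Hr}; see also \cite[Lemma 3.3]{M1}. Choose an open set $U\ni e$ with $U^{-1}U\cap\Lambda=\{e\}$, write $G=\bigcup_{n\geq1}g_nU$, and put
\[ B_n=g_nU\setminus\bigcup_{m<n}B_m\Lambda,\qquad B=\bigcup_{n\geq1}B_n. \]
The set $B$ is Borel because $\Lambda$ is countable. By construction it is separated and $B\Lambda=G$. Proposition \ref{prop:count}(1) and \eqref{eq:density} give $d(X)\mu(B)\leq2K$. Hence $\Lambda B^{-1}=G$ with $\mu(B^{-1})=\mu(B)<\infty$.

\smallskip
The last assertion is Proposition \ref{prop:dim} with $l=8K^4$, or with $l=1$ when $K<3/2$ (Remark \ref{rem:small}).
\end{proof}

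\section{Lagarias-type results in amenable groups}\label{s:amenable}

\subsection{Densities from F\o lner averages}
Let $G$ be amenable. Fix compact sets $\Phi_n$ of positive measure such that $\mu(\Phi_n\triangle\Phi_nb)/\mu(\Phi_n)\to0$ for every $b\in G$; see \cite{Gr}. Write $M_n(\phi)$ for the average over $\Phi_n$ of a bounded Borel function $\phi$. Then
\begin{equation}\label{eq:folner}
M_n\big(\phi(\,\cdot\,b)\big)-M_n(\phi)\longrightarrow0\qquad\text{for every }b\in G.
\end{equation}
Fix also a compact symmetric neighbourhood $U\subset V$ of $e$, and put $\phi_A(g)=|A\cap Ug|$.

\begin{lemma}\label{lem:folner}
Let $Z\subset G$ satisfy $(ZZ^{-1})^2\cap V^{-1}V=\{e\}$, and let $\omega$ be a non-principal ultrafilter on $\mathbb{N}$. Then
\[ d(A):=\frac1{\mu(U)}\lim_{n\to\omega}M_n(\phi_A) \]
is a density on $\mathcal{R}_Z$. Moreover $d(A)\mu(B)\geq\inf_h|A\cap hB|$ for every Borel set $B$ of finite measure.
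\end{lemma}

\begin{proof}
We have $\phi_Z\leq1$, because $ZZ^{-1}\cap UU^{-1}=\{e\}$, and $\phi_{Aa}(g)=\phi_A(ga^{-1})$. So $\phi_A$ is a bounded Borel function for every $A\in\mathcal{R}_Z$. The map $d$ is finitely additive, and it is right-invariant by \eqref{eq:folner}.

Let $\mu(B)<\infty$. Since $u\mapsto g^{-1}u^{-1}a$ preserves $\mu$, every $g\in G$ satisfies
\[ \int_B\phi_A(gb)\,d\mu(b)=\sum_{a\in A}\mu(B\cap g^{-1}U^{-1}a)=\int_U|A\cap ugB|\,d\mu(u). \]
The right-hand side lies between $\mu(U)\inf_h|A\cap hB|$ and $\mu(U)\sup_h|A\cap hB|$. By Fubini's theorem, \eqref{eq:folner} and dominated convergence, the average of the left-hand side over $g\in\Phi_n$ is $\mu(B)M_n(\phi_A)+o(1)$. Letting $n\to\omega$ gives both inequalities.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:amenable} and \ref{thm:hull}}

\begin{proof}[Proof of Theorem \ref{thm:amenable}]
Apply Lemma \ref{lem:folner} to $Z=X^{-1}$. Since $h^{-1}\in\mathcal{F}X$ for every $h$, the set $Z$ meets every $h\mathcal{F}$. So $d(Z)\geq1/\mu(\mathcal{F})$, and Proposition \ref{prop:criterion} applies to $Z$ with $K=\mu(\mathcal{F})/\mu(V)$. It gives $\Lambda\subset Z^{-1}Z=XX^{-1}$ and $Z\subset F\Lambda$, that is, $X\subset\Lambda F^{-1}$.
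\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
Take $\mu=\mu_\nu$. By Lemma \ref{lem:pointwise}, for each non-empty $Y\in\Omega_X$ the set $Z=Y^{-1}$ satisfies the hypothesis of Lemma \ref{lem:folner}. Note that $\phi_{Y^{-1}}(g)=|gY\cap U|\leq1$. The Borel function
\[ f(Y):=\frac1{\mu(U)}\limsup_{n\to\infty}M_n(\phi_{Y^{-1}}) \]
is $G$-invariant by \eqref{eq:folner}. For every invariant Borel set $\Omega\subset\Omega_X$, Fatou's lemma and the invariance of $\nu$ give
\[ \int_\Omega f\,d\nu\geq\frac1{\mu(U)}\int_\Omega|Y\cap U|\,d\nu(Y). \]

First take $\Omega=\{f=0\}$. Almost every $Y\in\Omega$ misses $U$. By invariance, almost every $Y\in\Omega$ misses countably many translates of $U$ that cover $G$, and so is empty. As $\nu$ is proper, $f>0$ almost everywhere. Next take $\Omega=\Omega_X$. Then $\int f\,d\nu\geq1$, so the invariant set $\{f\geq1\}$ has positive measure, and full measure if $\nu$ is ergodic.

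Given $Y$ with $f(Y)>0$, choose $\omega$ along which the upper limit is attained. Then $d(Y^{-1})=f(Y)$. We conclude by applying Proposition \ref{prop:criterion} to $Y^{-1}$ and taking inverses, with $K=1/\mu(V)$ whenever $f(Y)\geq1$.
\end{proof}

\begin{remark}\label{rem:ergodic}
The almost sure bounds need ergodicity. Let $G=\mathbb{Z}$ and $V=\{0\}$, and let $X$ have dense orbit in the space of all subsets of $\mathbb{Z}$. Put $A=\{4,4^2,\dots,4^n\}$ and $Y=A+4^{n+1}\mathbb{Z}$. Let $\nu$ give mass $1/2$ to the set $\mathbb{Z}$ and spread the rest evenly over the finite orbit of $Y$, so that $K\leq2$. Suppose that $Y\subset\Lambda+F$ for an $l$-approximate subgroup $\Lambda\subset Y-Y$. Counting modulo $4^{n+1}$ gives $\binom n3\leq|A+A+A|\leq|F|^3l^2n^2$. So $|F|$ and $l$ cannot both stay bounded as $n\to\infty$.
\end{remark}

\section{Lagarias-type result in unimodular groups}\label{s:general}

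Without F\o lner sets, we measure a Boolean combination of translates of $X$ by the intensity of the same combination of translates of a $\nu$-random set.

\begin{lemma}\label{lem:intensity}
Let $X^{-1}X$ be uniformly discrete, let $\nu$ be a proper invariant probability measure on $\Omega_X$, and take $\mu=\mu_\nu$. Then $\mathcal{R}_X$ carries a density with $d(X)=1$.
\end{lemma}

\begin{proof}
Express $A\in\mathcal{R}_X$ in terms of translates $Xa_1,\dots,Xa_k$, using unions, intersections and differences. For $Y\in\Omega_X$, let $A_Y$ be the same expression in $Ya_1,\dots,Ya_k$. If $Y$ is empty, so is $A_Y$. Otherwise $A_Y$ is the pointwise limit of the sets $h_nA$, with $h_n$ as in Lemma \ref{lem:pointwise}. Hence $A_Y$ does not depend on the chosen expression, and for every $B\subset G$,
\begin{equation}\label{eq:transfer}
|A_Y\cap B|\leq\sup_h|A\cap hB|.
\end{equation}
The map $A\mapsto A_Y$ preserves disjoint unions, and we have $X_Y=Y$, $A_{gY}=gA_Y$ and $(Aa)_Y=A_Ya$.

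The set $\{(Y,p):p\in A_Y\}$ is a Boolean combination of closed sets and has countable sections. So $Y\mapsto|A_Y\cap B|$ is Borel for Borel $B$, by the Lusin--Novikov theorem \cite[Theorem 18.10]{Ke}. The measure $B\mapsto\int|A_Y\cap B|\,d\nu(Y)$ is left-invariant because $\nu$ is. It is finite on compact sets by \eqref{eq:transfer}, since $A$ lies in finitely many right translates of the uniformly discrete set $X$. By uniqueness of Haar measure, there is a number $d(A)\geq0$ such that
\[ \int|A_Y\cap B|\,d\nu(Y)=d(A)\mu(B)\qquad\text{for all Borel }B. \]
Then $d$ is finitely additive, $d(X)=1$, and \eqref{eq:transfer} gives \eqref{eq:density}. Finally, $d(Aa)\mu(B)=d(A)\mu(Ba^{-1})=d(A)\mu(B)$ by unimodularity, so $d$ is right-invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Since $XX^{-1}$ is uniformly discrete, \eqref{eq:V} holds for some $V$. For any such $V$, apply Proposition \ref{prop:criterion} to the density of Lemma \ref{lem:intensity}, with $K=1/\mu_\nu(V)$.
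\end{proof}

\end{document}
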